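# Crossover from ballistic to normal diffusion in single and coupled standard maps with weak deterministic contacts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accelerator modes make the momentum variance of the standard map grow ballistically, and simulations indicate that weak coupling to other maps restores normal diffusion. We prove this, and determine the time scale, in a deterministic symplectic model. A ring of $N$ standard maps, with arbitrary kick-strengths and arbitrary nonzero coupling, is attached by two bonds of strength $\varepsilon$ to half-infinite chains of strongly coupled standard maps. For every $0<\varepsilon\le1$, correlations decay at a rate of at least $c\varepsilon^2$, and each momentum of the ring obeys a central limit theorem with a finite, positive diffusion coefficient $D$. As $\varepsilon\to0$, both $\varepsilon^2D$ and the whole rescaled variance curve converge to limits determined by the invariant functions of the isolated ring. For a single map in any window of period-one accelerator modes, apart from three kick-strengths, the variance is comparable to $\min(n^2,n/\varepsilon^2)$ at all times $n$. For rings with a nonresonant accelerator mode the same law holds up to a factor $\varepsilon^{o(1)}$.

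## 1. Introduction

The standard map (SM) [1] is a basic model of chaotic transport. At large kick-strength $K$ its momentum usually appears to perform a random walk, whose diffusion coefficient has a formal expansion in Bessel functions [2]. In certain windows of $K$, however, the map has stable accelerator modes (AMs). These are islands in which the momentum grows linearly, and they make the variance grow quadratically [1,3].

Perturbations can release orbits from these islands. Karney, Rechester and White [4] found that external noise of amplitude $\varepsilon$ gives a diffusion coefficient of order $\varepsilon^{-2}$. Altmann and Kantz [5] obtained this law, together with a trapping time of order $\varepsilon^{-2}$, from a random walk argument and simulations. They argued that it also describes deterministic coupled maps of high dimension. Moges, Manos and Skokos [6] simulated the ring of coupled SMs of [7] with five maps. Their main finding is that coupling suppresses the transport caused by AMs: the diffusion exponent drifts towards $1$, and does so sooner when the coupling is stronger.

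Rigorous results cover other regimes. For the deterministic SM, a central limit theorem was proved in [8] as $K\to\infty$, for times $n\ll K^{1/4}$. Positive entropy at large $K$ is proved in [9], which does not address diffusion. Exponential mixing is known for randomized SMs [10]. Relaxation by deterministic interaction has been established for linear wave reservoirs [11], for weakly coupled uniformly hyperbolic flows [12] and for algebraic lattice maps [13]. We know of no earlier proof of the $\varepsilon^{-2}$ law for an SM with islands in a deterministic environment.

Here we give such a proof. We keep the ring of [6] unchanged and attach it weakly to two *leads*, which are infinite chains of strongly coupled SMs. We obtain:

- normal diffusion at arbitrarily weak contact, for all kick-strengths (Theorem 1);
- the exact weak-contact limit of the diffusion coefficient and of the variance curve (Theorem 2);
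- matching upper and lower bounds at all times when AMs are present (Theorem 3).

Nothing is assumed about the chaotic sea of the ring. Some addition to the ring is necessary, because the isolated ring has diffusion exponent $2$ whenever it has a nonresonant AM (Sect. 4.1).

Our main tool is a weighted Fourier norm. It combines the Bessel expansion of [2], the anisotropic norms of hyperbolic dynamics [14,15], and the tracking of the edge of the light cone familiar from dual-unitary circuits [16]. The weak-contact limit is of the type studied by Davies [17]. Its description by weakly differentiable invariant functions, and the weak compactness argument behind it, follow the approach of Zlatoš [18] to advection with molecular diffusion.

Section 2 defines the model and Sect. 3 develops the weighted norm. The theorems are proved in Sect. 4 and discussed in Sect. 5.

## 2. Models and diffusion measures

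We place an SM at every site $j\in\mathbb Z$:

$$
x^j_{n+1}=x^j_n+y^j_{n+1},\qquad y^j_{n+1}=y^j_n+F^j(x_n),\qquad
F^j(x)=K_j\sin x^j-\sum_{i\sim j}\beta_{ij}\sin(x^i-x^j). \tag{1}
$$

The $K_j$ are arbitrary real numbers. The sum runs over the bonds at $j$, which are of three kinds.

- **Ring.** Sites $1,\dots,N$ are joined cyclically with strength $\beta\ne0$. The bond is double for $N=2$ and absent for $N=1$.
- **Leads.** The bonds $\{j,j+1\}$ with $j>N$ or $j<0$ have strengths of modulus at least $40$.
- **Contacts.** The bonds $\{0,1\}$ and $\{N,N+1\}$ have strength $\varepsilon\in[0,1]$.

At $\varepsilon=0$ the ring is exactly the system of [6], and for $N=1$ it is a single SM.

Taken modulo $2\pi$, Eq. (1) defines a map $T$ that preserves the product of normalized Lebesgue measures. We write $\langle f,g\rangle$ and $\|f\|_2$ for the $L^2$ product and norm, and put $Uf=f\circ T$. A subscript $0$ on $T$, $U$ or $F$ means $\varepsilon=0$. A *ring function* is an $L^2$ function of the sites $1,\dots,N$. A *central function* is an $L^2$ function of the sites $0,\dots,N+1$.

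Fix a site $j$ of the ring and put $F=F^j$, which has mean zero. The change of the unreduced momentum and its variance are

$$
\Delta y^j_n=\sum_{k=0}^{n-1}U^kF,\qquad \Sigma(n)=\|\Delta y^j_n\|_2^2 .
$$

The diffusion exponent is $\mu=\lim\log\Sigma(n)/\log n$. Normal diffusion has $\mu=1$, with coefficient $D=\lim\Sigma(n)/n$, and ballistic transport has $\mu=2$.

If $K_1=\dots=K_N=K>2\pi l$ for a positive integer $l$, the isolated ring has the period-one AM

$$
x^j=x^*,\quad y^j=0,\qquad K\sin x^*=2\pi l,\quad K\cos x^*=-\kappa,\qquad \kappa=\sqrt{K^2-4\pi^2l^2}. \tag{2}
$$

For $N=1$ it is elliptic in the window $0<\kappa<4$.

The letters $c,C$ denote positive constants independent of $\varepsilon$ and $n$. In Sect. 3 they depend only on $N$ and $\beta$.

## 3. Decorrelation measure techniques

In the coordinates $u=x-y$, $v=x$, the map is $T(u,v)=(v,\Phi(v)-u)$, where $\Phi^j(v)=2v^j+F^j(v)$. Expand

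$$
f=\sum_{a,b}\hat f(a,b)e^{i(a\cdot u+b\cdot v)}=\sum_b f_b(u)e^{ib\cdot v},
$$

where $a,b$ are integer sequences of finite support. Then

$$
Uf=\sum_b e^{-ib\cdot u}\,e^{ib\cdot\Phi(v)}f_b(v). \tag{3}
$$

Thus the *slice* $f_b$ is multiplied by $e^{ib\cdot\Phi}$, and $-b$ becomes the new $u$-frequency.

Each bond contributes a factor $e_z(t)=e^{-iz\sin(t-t_0)}$, whose Fourier coefficients have moduli $|J_q(z)|$. We need two estimates on this factor.

**Lemma 1.** *Let $E$ be the average over a set of angles that contains $t$ but not $t_0$. Then*

$$
\|(1-E)g\|_2^2+\|(1-E)(e_zg)\|_2^2\ge(1-|J_0(z)|)\|g\|_2^2\ge c\min(z^2,1)\|g\|_2^2 .
$$

*Proof.* With the other angles fixed, $E$ and $\bar e_zEe_z$ project onto two unit vectors whose inner product is $J_0(z)$. Their sum therefore has norm $1+|J_0(z)|$. The second inequality holds because $J_0(z)=1-z^2/4+O(z^4)$, $|J_0(z)|<1$ for $z\ne0$, and $J_0\to0$ at infinity. ∎

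**Lemma 2.** *Let $k\neq0$ be an integer and $|z|\ge40|k|$. Let $d>0$ be a Fourier multiplier on the circle with $d(0)^2\le3|k|^{1/2}$ and $d(q)^2=1/(3|q|^{1/2})$ for $q\ne0$. Then the operator $d\,e_z\,d$ has norm at most $0.99$.*

*Proof.* For integers $|q|<|z|$ one has $J_q(z)^2\le 2/(\pi\sqrt{z^2-q^2})$ [19, §13.74]. Also $\sum_qJ_q(z)^2=1$. With $Q=|z|/2$ these facts give

$$
\sum_{q\ne0}\frac{J_q(z)^2}{|q|^{1/2}}\le Q^{-1/2}+\frac{8}{\pi\sqrt3\,|z|}\int_0^Q(s^{-1/2}-Q^{-1/2})\,ds\le\frac{2.46}{|z|^{1/2}} .
$$

Split $L^2$ into the constants and their orthogonal complement. The diagonal blocks of $d\,e_z\,d$ have norms at most $3\sqrt{2/(40\pi)}<0.38$ and $1/3$. Each off-diagonal block has norm at most $(2.46/\sqrt{40})^{1/2}<0.625$. The $2\times2$ matrix of these bounds has norm below $0.99$. ∎

We now define the norm. Let $r_+(a)$ be the largest $r\ge1$ with $a^{N+r}\ne0$, and let $r_+(a)=0$ if there is none. For $\Omega\in\{1,3\}$ put

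$$
\omega_+(a)=\begin{cases}1,&r_+(a)=0,\\ \Omega,&r_+(a)=1,\\ 3|a^{N+r}|^{1/2},&r_+(a)=r\ge2,\end{cases}
\qquad
W_+(a,b)=\begin{cases}\omega_+(a),&r_+(a)>r_+(b),\\ 1,&r_+(a)=r_+(b),\\ 1/\omega_+(b),&r_+(a)<r_+(b).\end{cases}
$$

Define $r_-,\omega_-,W_-$ in the same way on the left lead. The weight is small on modes that travel outwards at high frequency. We consider the norm

$$
\Big(\sum_{a,b}W_+(a,b)W_-(a,b)\,|\hat f(a,b)|^2\Big)^{1/2},
$$

denoted $\|f\|$ when $\Omega=3$ and $\|f\|'$ when $\Omega=1$. The two norms are equivalent. Let $\mathcal H$ be the Hilbert space of coefficient sequences for which they are finite.

For $\Omega=1$ the weight equals $1$ on central modes and depends only on the frequencies outside $0,\dots,N+1$. Consequently central functions belong to $\mathcal H$ and define continuous functionals $\langle\cdot,g\rangle$ on it. Multiplication by a bounded central function is a bounded operator on $\mathcal H$.

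Let $\Pi$ be the projection onto ring functions, on which both norms equal $\|\cdot\|_2$. Write $|b|_c^2=(b^1)^2+(b^N)^2$. Let $M$ and $M'$ be the Fourier multipliers $\min(\varepsilon|b|_c,1)$ and $\min(\varepsilon|a|_c,1)$.

**Proposition 1.** *For $0\le\varepsilon\le1$, the operator $U$ extends to a contraction of $\mathcal H$ in both norms, and*

$$
\|f\|^2-\|Uf\|^2\ge c\big(\|(1-\Pi)f\|^2+\|M\Pi f\|^2\big). \tag{4}
$$

*If $\|Uf\|'=\|f\|'$, then $b$ vanishes on the leads in every mode of $f$.*

*Proof.* By (3), the squared norms of $f$ and $Uf$ are sums over slices, so we fix $b$. Put $w_\pm(a)=\omega_\pm(a)$ if $r_\pm(a)>r_\pm(b)$, and $w_\pm(a)=1/\omega_\pm(b)$ otherwise. The definitions give

$$
W_\pm(a,b)\ge w_\pm(a),\qquad W_\pm(-b,a)\le1/w_\pm(a).
$$

Call a lead variable *outer* if its distance from the ring exceeds $r_\pm(b)$. The multipliers $w_\pm$ act only on outer variables. With $i=N+r_+(b)$, the phase $b\cdot\Phi$ depends on the right outer variables only through

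$$
-z\sin(v^{i+1}-v^i),\qquad z=\beta_{i,i+1}b^i .
$$

The same holds on the left. Freeze all variables that are not outer, and put $h=(w_+w_-)^{1/2}f_b$. The slice contributes at least $\|h\|_2^2$ to the squared norm of $f$. It contributes at most $\|(A_+\otimes A_-)h\|_2^2$ to that of $Uf$, where $A_+=w_+^{-1/2}e_zw_+^{-1/2}$ and $A_-$ is its left analogue.

Suppose first that $r_+(b)\ge1$. The operator $A_+$ conserves the frequencies beyond site $i+1$. Where these are not all zero, $w_+$ is a constant $\ge3$, and $A_+$ has norm at most $1/3$. Where they all vanish, Lemma 2 applies with $k=b^i$. Hence $A_+$ has norm at most $0.99$.

Suppose next that $r_+(b)=0$, so that $z=\varepsilon b^N$. Then $w_+\ge1$ and $A_+$ is a contraction. Let $E_+$ be the average over the right lead. For $\Omega=3$ we have $w_+=1$ on the range of $E_+$ and $w_+\ge3$ on its kernel. With $g=w_+^{-1/2}h$,

$$
\begin{aligned}
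\|h\|_2^2-\|A_+h\|_2^2&=\langle(1-w_+^{-1})h,h\rangle+\langle(1-w_+^{-1})e_zg,e_zg\rangle\\
&\ge\tfrac23\|(1-E_+)h\|_2^2+\tfrac23\|(1-E_+)e_zg\|_2^2\\
&\ge\tfrac13\|(1-E_+)h\|_2^2+c\min(z^2,1)\|E_+h\|_2^2 .
\end{aligned}\tag{5}
$$

The last step uses Lemma 1, together with $\|(1-E_+)h\|_2\ge\|(1-E_+)g\|_2$ and $\|g\|_2\ge\|E_+h\|_2$.

Both $A_\pm$ are contractions, so the loss under $A_+\otimes A_-$ is at least the loss under either factor. If $b$ is nonzero on a lead, the slice therefore loses at least the fraction $1-0.99^2$ of its squared norm, for either $\Omega$. Otherwise $W_\pm=w_\pm$ on the slice, and we average (5) with its left analogue. Summing over $b$ proves all the claims. ∎

By approximation with Fourier sums, the extension of $U$ agrees with composition by $T$ on $\mathcal H\cap L^2$. Since $U_0$ commutes with $\Pi$, Eq. (4) also gives

$$
\|U_0^nf\|\le e^{-cn}\|f\|\qquad\text{when }\Pi f=0. \tag{6}
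$$

Next we isolate the effect of the contacts. We have $U=V_\varepsilon U_0$, where $V_\varepsilon$ is composition with the measure-preserving shift $u^i\mapsto u^i-(F^i-F_0^i)(v)$, and $V_\varepsilon^{-1}=V_{-\varepsilon}$. Put

$$
s_-=\sin(v^0-v^1),\qquad s_+=\sin(v^{N+1}-v^N).
$$

On ring functions, $V_\varepsilon$ multiplies the component with $u$-frequency $a$ by $e^{i\varepsilon(a^1s_-+a^Ns_+)}$. Let $\mathsf J$ be the multiplier $J_0(\varepsilon a^1)J_0(\varepsilon a^N)$. For a ring function $g$,

$$
\Pi V_{\pm\varepsilon}g=\mathsf Jg,\qquad 0\le1-\mathsf J\le CM'^2,\qquad \|(1-\Pi)V_{\pm\varepsilon}g\|_2\le C\|M'g\|_2,\qquad M'U_0g=U_0Mg. \tag{7}
$$

The third relation holds because the square of its left side is $\langle(1-\mathsf J^2)g,g\rangle$.

Inequality (4) does not see ring modes with $|b|_c=0$. The next lemma shows that the ring dynamics brings a fixed share of every function to the contacts.

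**Lemma 3.** *Let $P$ project onto the modes with $|b|_c\ne0$. Every ring function $f$ of mean zero satisfies*

$$
\|f\|_2^2\le C\sum_{n=0}^{2N-1}\|PU_0^nf\|_2^2 .
$$

*Proof.* Put $\ell(b)=N$ if $|b|_c\ne0$. Otherwise let $\ell(b)$ be the largest index of a nonzero entry, with $\ell(0)=0$. Let $p_n(r)$ be the squared norm of the part of $U_0^nf$ with $\ell(b)\ge r$. By (3), the part with $\ell(a)\ge r$ has squared norm $p_{n-1}(r)$.

If $\ell(b)=r$ with $1\le r<N$, then $b^1=0$. The phase in (3) therefore depends on $v^{r+1}$ only through $-\beta b^r\sin(v^{r+1}-v^r)$. Apply Lemma 1 with the average over $v^{r+1}$, and sum over these slices:

$$
p_n(r)-p_n(r+1)\le C\,[\,p_{n-1}(r+1)+p_{n+1}(r+1)\,].
$$

Iteration gives $p_n(1)\le C\sum_{|k-n|<N}p_k(N)$. Since $f$ has mean zero, $\|f\|_2^2=\|U_0^Nf\|_2^2\le p_{N-1}(1)+p_N(1)$. ∎

**Proposition 2.** *For $0<\varepsilon\le1$ and $f\in\mathcal H$ of mean zero, $\|U^nf\|\le Ce^{-c\varepsilon^2n}\|f\|$.*

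*Proof.* Let $\|f\|=1$, $f_n=U^nf$ and $\delta^2=1-\|f_{2N}\|^2$. By (4),

$$
\|(1-\Pi)f_n\|+\|M\Pi f_n\|\le C\delta\qquad(0\le n<2N).
$$

By (7), $\Pi f_{n+1}=\mathsf JU_0\Pi f_n+O(\delta)=U_0\Pi f_n+O(\delta)$. Hence $\Pi f_n=U_0^n\Pi f+O(\delta)$ for these $n$.

On the range of $P$ we have $M\ge\varepsilon$, so $\|PU_0^n\Pi f\|_2\le C\delta/\varepsilon$. Lemma 3 gives $\|\Pi f\|\le C\delta/\varepsilon$, and thus $1\le C\delta/\varepsilon$. This shows that $\|U^{2N}f\|^2\le1-c\varepsilon^2$. Since $U$ preserves the mean, we can iterate. ∎

## 4. Results

We first construct functions of the isolated system that stay concentrated near an AM. We then turn on the contacts.

For a ring function $G$, write $\nabla G=(\partial_{u^1}G,\partial_{u^N}G)$. Up to sign, these are its derivatives in the two contact momenta. Let $\mathcal V$ be the space of real ring functions of mean zero with $U_0G=G$ and $\nabla G\in L^2$.

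### 4.1. Isolated standard maps

Let $\kappa_l\in(5/2,3)$ be the root of $4\pi^2l^2(2\kappa-5)+\kappa^2(\kappa-3)$. It is unique because this polynomial is increasing.

**Lemma 4.** *Let $N=1$, $0<\kappa<4$ and $\kappa\notin\{2,3,\kappa_l\}$. Then $F_0$ is not orthogonal to $\mathcal V$.*

*Proof.* We use the KAM theorem in its Whitney-smooth form [20,21]. Suppose that an elliptic fixed point of an analytic area-preserving map has no resonance of order $\le4$ and has nonzero twist. Then each of its neighborhoods contains an annulus $\Psi(\mathbb T\times[0,1])$ around the point, with $\Psi$ a $C^1$ diffeomorphism, such that the curve $\Psi(\mathbb T\times\{s\})$ is invariant for all $s$ in a closed set $\mathcal C$ of positive length.

Near (2), the displacement $\xi=x-x^*$ obeys

$$
\xi_{n+1}+\xi_{n-1}=(2-\kappa)\xi_n-\pi l\,\xi_n^2+\tfrac{\kappa}{6}\xi_n^3+O(\xi_n^4).
$$

The linear frequency satisfies $2\cos\alpha=2-\kappa$, so the low-order resonances are $\kappa=2,3$. To find the twist, substitute $\xi_n=R\cos n\theta+R^2(c_0+c_2\cos2n\theta)+\cdots$. The second order gives $c_0=-\pi l/(2\kappa)$ and $c_2=-\pi l/(2\kappa(\kappa-3))$. The third order gives

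$$
2\cos\theta-2\cos\alpha=R^2\,\frac{4\pi^2l^2(2\kappa-5)+\kappa^2(\kappa-3)}{8\kappa(\kappa-3)}+o(R^2).
$$

The twist is therefore nonzero.

Choose the neighborhood so small that $F_0>0$ on it. Let $\Delta_s$ be the invariant disc bounded by the curve with label $s$, and set $G=\int_{\mathcal C}1_{\Delta_s}\,ds$. This function is invariant. It is Lipschitz, being $|\mathcal C\cap[s,1]|$ in the coordinates $\Psi$ and constant on each side of the annulus. Also $\langle F_0,G\rangle>0$. Subtracting its mean gives the required element of $\mathcal V$. ∎

For $N\ge2$, the linear frequencies of (2) satisfy

$$
2\cos\alpha_m=2-\kappa+\beta\sigma_m,\qquad \sigma_m=4\sin^2(\pi m/N).
$$

We call the AM *nonresonant* if $0<\kappa-\beta\sigma_m<4$ for all $m$, and the numbers $\alpha_m$, $0\le m\le N/2$, together with $2\pi$ are rationally independent.

For $0<|\beta|<1$, the first condition defines a nonempty interval of $K$, and the second excludes only countably many points of it. Indeed, the functions

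$$
d\alpha_m/d\kappa=[(\kappa-\beta\sigma_m)(4-\kappa+\beta\sigma_m)]^{-1/2},\qquad 0\le m\le N/2,
$$

have pairwise distinct branch points. Hence no nontrivial linear combination of the $\alpha_m$ is constant in $\kappa$.

**Lemma 5.** *Suppose that the AM is nonresonant. For every $\nu$ and all small $\rho>0$ there is a smooth real ring function $G$ with*

$$
\langle F_0,G\rangle\ge c\rho^{2N},\quad \|G\|_2\le C\rho^N,\quad \|\nabla G\|_2\le C\rho^{N-1},\quad \|U_0G-G\|_2\le C\rho^{N+\nu}.
$$

*The constants depend on $\nu$.*

*Proof.* The Birkhoff normal form theorem [22] gives local symplectic coordinates $X$ with two properties. The linear part $L$ of the ring map rotates $N$ planes by the angles $\alpha_m$. The Taylor polynomial of the map, of any prescribed degree, commutes with $L$.

Equal frequencies come from identical linear oscillators, so their planes rotate in the same sense. By nonresonance, the closure of the powers of $L$ thus contains the Hamiltonian flow of $I=|X|^2/2$. The ring map commutes with this flow to the prescribed order. Being symplectic, it satisfies $I\circ T_0-I=O(|X|^{\nu+2})$.

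Take $G=\varphi(I/\rho^2)$, where $\varphi\ge0$ is a smooth bump function with $\varphi(0)=1$. The estimates follow by scaling, since $F_0=2\pi l$ at the AM. ∎

This standard construction shows why the ring must be opened. At $\varepsilon=0$,

$$
\Sigma(n)^{1/2}\|G\|_2\ge n\langle F_0,G\rangle-n^2\|F_0\|_2\|U_0G-G\|_2 .
$$

Taking $\rho=n^{-\eta}$ and $\nu$ large gives $\Sigma(n)\ge cn^{2-2N\eta}$ for every $\eta>0$. Hence $\mu=2$ for the isolated ring with a nonresonant AM. At these parameters, normal diffusion of the uniform ensemble in a closed ring can only be a transient.

### 4.2. Coupled standard maps with leads

#### 4.2.1. Contacts of arbitrary fixed strength

**Theorem 1.** *Let $0<\varepsilon\le1$, and let the $K_j$ be arbitrary.*

*(i) For central functions $f,g$ with $f$ of mean zero,*

$$
|\langle U^nf,g\rangle|\le Ce^{-c\varepsilon^2n}\|f\|_2\|g\|_2,
$$

*where $c,C$ depend only on $N$ and $\beta$.*

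*(ii) The coefficient $D$ exists, and*

$$
0<D\le C\varepsilon^{-2},\qquad |\Sigma(n)-Dn|\le C\varepsilon^{-4},\qquad \Sigma(n)\le C\min(n^2,n/\varepsilon^2). \tag{8}
$$

*(iii) Give the ring any initial probability density in $L^2$, and let the leads be uniform and independent of it. Then the mean of $(\Delta y_n^j)^2$ is $Dn+O(1)$, and $\Delta y^j_n/\sqrt n$ converges in law to a centered Gaussian of variance $D$.*

*Proof.* Part (i) is Proposition 2. Put $\Gamma(k)=\langle U^kF,F\rangle$ and $D=\Gamma(0)+2\sum_{k\ge1}\Gamma(k)$. Then

$$
\Sigma(n)=Dn-2\sum_{k\ge1}\min(k,n)\Gamma(k).
$$

Together with (i) and the bound $|\Gamma|\le C$, this proves everything in (8) except $D>0$.

Let $\chi=\sum_{n\ge0}U^nF\in\mathcal H$, so that $U\chi=\chi-F$. The weight of $\|\cdot\|'$ is $1$ on the modes of $F$. Therefore

$$
(\|\chi\|')^2-(\|U\chi\|')^2=2\langle\chi,F\rangle-\|F\|_2^2=D .
$$

Suppose that $D=0$. By Proposition 1, $b$ vanishes on the leads in every mode of $\chi$. Since $\chi=F+U\chi$ and $F$ does not depend on $u$, Eq. (3) shows that $a$ vanishes there too. So $\chi$ is a ring function.

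Now suppose that $\chi$ is independent of a site $i'$ and of all its neighbors except possibly one, $i$. Take $b$ with $b^i\ne0$. The coefficient of $e^{-ib\cdot u}$ in $U\chi$ is $e^{ib\cdot\Phi}\chi_b$, which depends on $v^{i'}$ unless $\chi_b=0$. The same coefficient of $\chi-F$ does not depend on $v^{i'}$. Hence $b^i=0$ in all modes of $\chi$, and then $a^i=0$ as before. Thus $\chi$ is independent of site $i$.

Apply this successively to $(i,i')=(1,0),(N,N+1),(N-1,N),\dots,(2,3)$. We find that $\chi$ is constant, so $F=0$, a contradiction.

For (iii) we use Nagaev's method [23]. The operators $L_t=e^{itF}U$ form an analytic family on $\mathcal H$. By Proposition 2, $L_0$ has the simple eigenvalue $1$, and the rest of its spectrum lies in a smaller disc. For an initial density $g$, analytic perturbation theory gives

$$
\int e^{it\Delta y_n^j}g=\langle L_t^n1,g\rangle=\Lambda(t)^np_g(t)+O(\gamma^n),\qquad \gamma<1,
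$$

uniformly for small complex $t$. Here $\Lambda$ and $p_g$ are analytic and equal to $1$ at $t=0$. Cauchy's estimates allow us to differentiate this formula. The case $g=1$ gives $\Lambda'(0)=0$ and $\Lambda''(0)=-D$. Two derivatives for general $g$ give the second moment, and replacing $t$ by $t/\sqrt n$ gives the Gaussian limit. ∎

#### 4.2.2. The limit of weak contacts

For $G,G'\in\mathcal V$ define

$$
BG=s_-\partial_{u^1}G+s_+\partial_{u^N}G,\qquad
\mathcal E(G,G')=\tfrac12\langle BG,BG'\rangle+\sum_{n\ge1}\langle U_0^nBG,BG'\rangle .
$$

This form involves only the uncoupled dynamics. We have $\Pi BG=0$ and $\langle BG,BG'\rangle=\frac12\langle\nabla G,\nabla G'\rangle$.

**Lemma 6.** *We have $|\mathcal E(G,G')|\le C\|\nabla G\|_2\|\nabla G'\|_2$ and $\mathcal E(G,G)\ge c\|\nabla G\|_2^2$.*

*Proof.* The first bound follows from (6). For the second, let $\zeta=\sum_{n\ge0}U_0^nBG$, so that $\zeta-U_0\zeta=BG$ and $\Pi\zeta=0$. All modes of $BG$ have weight $1/3$ in the norm $\|\cdot\|$. By (4),

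$$
\tfrac23\mathcal E(G,G)=\|\zeta\|^2-\|U_0\zeta\|^2\ge c\|\zeta\|^2\ge\tfrac c4\|BG\|^2 .\qquad∎
$$

Thus $\mathcal E$ is a closed sectorial form on the $L^2$ closure $\overline{\mathcal V}$. It defines an operator $\mathcal L$ by $\langle\mathcal LG,G'\rangle=\mathcal E(G,G')$, and $e^{-s\mathcal L}$ is a contraction semigroup [24, Chs. VI and IX]. Let $\bar F$ be the orthogonal projection of $F_0$ onto $\overline{\mathcal V}$.

**Theorem 2.** *For arbitrary $K_j$, there is a unique $G_*\in\mathcal V$ such that $\mathcal E(G_*,G')=\langle F_0,G'\rangle$ for all $G'\in\mathcal V$. We have*

$$
\lim_{\varepsilon\to0}\varepsilon^2D=D_*:=2\mathcal E(G_*,G_*), \tag{9}
$$

*and $D_*>0$ if and only if $\bar F\ne0$. For every $t\ge0$,*

$$
\lim_{\varepsilon\to0}\varepsilon^4\,\Sigma(\lfloor t/\varepsilon^2\rfloor)=2\int_0^t(t-s)\langle e^{-s\mathcal L}\bar F,\bar F\rangle\,ds. \tag{10}
$$

*Proof.* **Step 1: a priori bounds.** Fix $\lambda\ge0$. Put $\tau=e^{-\lambda\varepsilon^2}$ and $\psi_\varepsilon=\varepsilon^2\sum_{n\ge0}\tau^nU^nF$, so that

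$$
\psi_\varepsilon-\tau U\psi_\varepsilon=\varepsilon^2F. \tag{11}
$$

Proposition 2 gives $\|\psi_\varepsilon\|\le C$. Then (11) gives $\|\psi_\varepsilon\|^2-\|U\psi_\varepsilon\|^2\le C\varepsilon^2$. Set

$$
g_\varepsilon=U_0\Pi\psi_\varepsilon,\qquad \zeta_\varepsilon=(1-\Pi)\psi_\varepsilon/\varepsilon .
$$

By (4) and (7),

$$
\|\zeta_\varepsilon\|\le C,\qquad\|M'g_\varepsilon\|_2\le C\varepsilon. \tag{12}
$$

Along a subsequence, $\psi_\varepsilon\rightharpoonup G$ and $\zeta_\varepsilon\rightharpoonup\zeta$ weakly in $\mathcal H$. Here $G$ is a real ring function of mean zero, and $\Pi\zeta=0$.

If $f_\varepsilon\rightharpoonup f$, then $Uf_\varepsilon\rightharpoonup U_0f$. Indeed, the sequence is bounded, and each Fourier coefficient converges. To see the latter, note that a Fourier mode composed with $T^{-1}$ depends on finitely many variables and converges in $C^\infty$, hence in the norm dual to $\mathcal H$.

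Equation (11) now gives $U_0G=G$, so $g_\varepsilon\rightharpoonup G$. By (12), $M'g_\varepsilon/\varepsilon\rightharpoonup|a|_cG$ in $L^2$. Thus $G\in\mathcal V$.

**Step 2: the response of the leads.** Apply $(1-\Pi)/\varepsilon$ to (11):

$$
\zeta_\varepsilon-\tau(1-\Pi)U\zeta_\varepsilon=\tau\varepsilon^{-1}(1-\Pi)V_\varepsilon g_\varepsilon+\varepsilon(1-\Pi)F .
$$

The first term on the right is bounded, by (7) and (12). On each $u$-frequency $a$, the multiplier $(e^{i\varepsilon(a^1s_-+a^Ns_+)}-\mathsf J)/\varepsilon$ tends uniformly to $i(a^1s_-+a^Ns_+)$. That term therefore converges weakly to $BG$. We obtain $\zeta-U_0\zeta=BG$, and (6) gives

$$
\zeta=\sum_{n\ge0}U_0^nBG .
$$

**Step 3: the limiting equation.** Pair (11) with $G'\in\mathcal V$. Use $\langle U\psi_\varepsilon,G'\rangle=\langle U_0\psi_\varepsilon,V_{-\varepsilon}G'\rangle$ and $\langle\psi_\varepsilon,G'\rangle=\langle g_\varepsilon,G'\rangle$ to get

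$$
\frac{1-\tau}{\varepsilon^2}\langle g_\varepsilon,G'\rangle+\tau\Big\langle g_\varepsilon,\frac{1-\mathsf J}{\varepsilon^2}G'\Big\rangle-\tau\Big\langle U_0\zeta_\varepsilon,\frac{(1-\Pi)V_{-\varepsilon}G'}{\varepsilon}\Big\rangle=\langle F_0,G'\rangle .
$$

The first term tends to $\lambda\langle G,G'\rangle$.

In the second term, move the factor $M'/\varepsilon$ onto $g_\varepsilon$. The remaining multiplier on $G'$ is at most $C|a|_c$ and tends to $|a|_c/4$. By dominated convergence we are pairing a weakly convergent sequence with a strongly convergent one. The limit is $\frac14\langle\nabla G,\nabla G'\rangle=\frac12\langle BG,BG'\rangle$.

In the third term, dominated convergence gives $(1-\Pi)V_{-\varepsilon}G'/\varepsilon\to-BG'$ in $L^2$. With Step 2 we conclude that

$$
\lambda\langle G,G'\rangle+\mathcal E(G,G')=\langle F_0,G'\rangle\qquad\text{for all }G'\in\mathcal V. \tag{13}
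$$

The difference $H$ of two solutions has $\nabla H=0$, by Lemma 6. Then $UH=H$ for every $\varepsilon$, and Proposition 2 gives $H=0$. So (13) has a unique solution $G_\lambda$, and the whole family $\psi_\varepsilon$ converges weakly to it.

**Step 4: conclusions.** For $\lambda=0$ put $G_*=G_0$. Then

$$
\varepsilon^2D=2\langle\psi_\varepsilon,F\rangle-\varepsilon^2\|F\|_2^2\ \to\ 2\langle G_*,F_0\rangle=2\mathcal E(G_*,G_*).
$$

By Lemma 6 and uniqueness, this limit vanishes exactly when $\bar F=0$.

For $\lambda>0$, the Laplace transform of $s\mapsto\Gamma(\lfloor s/\varepsilon^2\rfloor)$ is

$$
\frac{1-\tau}{\lambda\varepsilon^2}\langle\psi_\varepsilon,F\rangle\ \to\ \langle(\lambda+\mathcal L)^{-1}\bar F,\bar F\rangle .
$$

These functions of $s$ are uniformly bounded, and decaying exponentials span a dense subspace of $L^1(0,\infty)$. Hence they converge weak-$*$ in $L^\infty$ to $\langle e^{-s\mathcal L}\bar F,\bar F\rangle$. Finally,

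$$
\varepsilon^4\Sigma(\lfloor t/\varepsilon^2\rfloor)=2\int_0^t(t-s)\,\Gamma(\lfloor s/\varepsilon^2\rfloor)\,ds+O(\varepsilon^2),
$$

which proves (10). ∎

The curve (10) equals $\|\bar F\|_2^2t^2+o(t^2)$ as $t\to0$. By (8), it equals $D_*t+O(1)$ as $t\to\infty$. When $\bar F\ne0$, it therefore describes the entire passage from ballistic to normal diffusion.

#### 4.2.3. Weak contacts in the presence of AMs

**Theorem 3.** *The following bounds hold for all sufficiently small $\varepsilon>0$ and all $n\ge1$.*

*(i) Let $N=1$, $0<\kappa<4$ and $\kappa\notin\{2,3,\kappa_l\}$. Then $D_*>0$, so that $D\sim D_*\varepsilon^{-2}$, and*

$$
c\min(n^2,n/\varepsilon^2)\le\Sigma(n)\le C\min(n^2,n/\varepsilon^2).
$$

*(ii) Let $N\ge2$, and let the AM (2) be nonresonant. Then $D=\varepsilon^{-2+o(1)}$, and for every $\eta>0$,*

$$
c_\eta\,\varepsilon^\eta\min(n^2,n/\varepsilon^2)\le\Sigma(n)\le C\min(n^2,n/\varepsilon^2).
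$$

Part (i) includes the value $K=6.5$ used in [6], for which $l=1$ and $\kappa\approx1.66$.

*Proof.* The upper bounds are in (8). In case (i), Lemma 4 and Theorem 2 give $D_*>0$.

In case (ii), let $\chi=\sum_{n\ge0}U^nF$. Step 1 above, with $\lambda=0$, gives $\|\chi\|\le C\varepsilon^{-2}$ and $\|(1-\Pi)\chi\|\le C\varepsilon^{-1}$. The function $F$ is the sum of $F_0$, whose modes have weight $1$, and a term $O(\varepsilon)$, whose modes have weight $1/3$. Therefore

$$
\|\chi\|^2-\|U\chi\|^2=\|\chi\|^2-\|\chi-F\|^2=D+O(1).
$$

For a smooth real ring function $G$, pairing $F=\chi-U\chi$ with $G$ gives

$$
\langle F_0,G\rangle=\langle\Pi\chi,G-U_0^{-1}G\rangle+\langle U_0\Pi\chi,(1-\mathsf J)G\rangle-\langle U_0(1-\Pi)\chi,(1-\Pi)V_{-\varepsilon}G\rangle .
$$

Using (4), (7) and $\|M'G\|_2\le\varepsilon\|\nabla G\|_2$, we obtain

$$
|\langle F_0,G\rangle|\le C\varepsilon^{-2}\|U_0G-G\|_2+C\varepsilon(D+1)^{1/2}\|\nabla G\|_2 .
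$$

Take $G$ from Lemma 5, with $\rho^{2N+2}=\varepsilon^\eta$. If $\nu$ is large enough, the first term on the right is $o(\rho^{2N})$. It follows that $D\ge c_\eta\varepsilon^{-2+\eta}$ for every $0<\eta<1$.

It remains to pass from $D$ to $\Sigma(n)$. Suppose that $D\ge c\varepsilon^{-2+\eta}$, where $\eta=0$ in case (i). By (8), there is an $n_0\le C\varepsilon^{-2-\eta}$ such that $\Sigma(n)\ge Dn/2$ for all $n\ge n_0$.

For $n<n_0$, choose a multiple $n'$ of $n$ in $[n_0,2n_0]$. Invariance of the measure and the triangle inequality give $\Sigma(n')^{1/2}\le(n'/n)\Sigma(n)^{1/2}$. Hence

$$
\frac{\Sigma(n)}{n^2}\ge\frac{\Sigma(n')}{n'^2}\ge\frac D{4n_0}\ge c\varepsilon^{2\eta}.
$$

Renaming $\eta$ completes the proof. ∎

## 5. Summary and discussion

We have proved that an arbitrarily weak deterministic contact with two leads suppresses the anomalous transport of single and coupled SMs. The result holds for every ring size, every choice of kick-strengths and every nonzero internal coupling. For the AMs covered by Theorem 3, the suppression sets in after $\varepsilon^{-2+o(1)}$ iterations. For a single map we obtained the asymptotic law $D\sim D_*\varepsilon^{-2}$ with $D_*>0$, which establishes the scaling predicted in [4,5] without external noise. In this model, no ensemble with an $L^2$ density on the ring returns to ballistic transport, even if it starts inside an AM island.

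The results also apply to finite systems over finite times. Influence travels at most one site per iteration, so cutting each lead after $n_1$ sites leaves $\Sigma(n)$ unchanged for $n\le n_1$. Leads much longer than the crossover time therefore display the whole crossover.

Two questions remain open here. First, the proof needs strong bonds in the leads and does not cover an infinite chain in which every bond is weak. Second, for $N\ge2$ we have found the exponent of $D$ but have not decided whether $D_*>0$. By Theorem 2, this is equivalent to the existence of an invariant function of the isolated ring that is correlated with the force and has square-integrable derivatives in the contact momenta.
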